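\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\ensuremath{(\mathcal A)}}
\newcommand{\cB}{\ensuremath{(\mathcal B)}}
\newcommand{\cE}{\ensuremath{(\mathcal E)}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Normalization with resonances and Jordan blocks]{On normalization of biholomorphisms with resonant and non-semi-simple linear part at a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
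We study germs of biholomorphisms of $(\C^n,0)$ whose linear part may have resonances, Jordan blocks and eigenvalues of any modulus, not all roots of unity. Under a Brjuno condition, we determine exactly the formal classes all of whose members are holomorphically conjugate to a Poincar\'e--Dulac normal form. Each such class is a single holomorphic conjugacy class. If the spectrum lies in the closed unit disc, the Brjuno condition is only asked of the eigenvalues of modulus one. If moreover these generate a group of rank at most one, the characterization is unconditional. The linearization theorem of Mi and Stolovitch is a non-resonant special case.
\end{abstract}
\maketitle

\section{Introduction and main results}

Consider a germ $F$ of invertible holomorphic map at a fixed point $0\in\C^n$. We take its linear part $A$ in upper triangular Jordan form, with diagonal $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$. The numbers
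\[
\lambda^\alpha-\lambda_j,\qquad \alpha\in\N^n,\quad|\alpha|\ge2,\quad 1\le j\le n,
\]
are the \emph{divisors}, and a vanishing divisor is a \emph{resonance}. All conjugacies in this paper are tangent to the identity. By the Poincar\'e--Dulac theorem \cite{Ar}, $F$ is formally conjugate to a \emph{normal form}, that is, to a formal map $G$ with linear part $A$ which commutes with $\Lambda$. Without resonances, $G=A$. We call $F$ \emph{normalizable} if it is holomorphically conjugate to some normal form. We write $[F]$ for the set of holomorphic germs formally conjugate to $F$.

Contractions are always normalizable (see T.~Ueda \cite{Ue}). Otherwise small divisors may occur. For diagonal $A$, the work of C.L.~Siegel \cite{Si}, A.D.~Brjuno \cite{Br} and H.~R\"ussmann \cite{Ru} shows that a formally linearizable germ is holomorphically linearizable if its non-zero divisors satisfy the Brjuno condition. J.-C.~Yoccoz \cite{Yo} proved this condition optimal for $n=1$. Linearization on invariant subvarieties was obtained by J.~P\"oschel \cite{Po} and L.~Stolovitch \cite{St}.

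Yoccoz also showed that a Jordan block with eigenvalue on the unit circle produces divergence. D.~DeLatte and T.~Gramchev \cite{DG} found convergent cases with a Jordan block in dimensions $3$ and $4$. The closest result to ours is that of Y.~Mi and L.~Stolovitch \cite{MS}. They prove holomorphic linearization in every dimension when the spectrum is \emph{non-resonant}, lies in the closed unit disc, and satisfies Diophantine conditions at all \emph{quasi-resonances} $|\lambda^\alpha|=|\lambda_j|$.

Less is known when the normal form is not linear. The classical convergence result is J.~Moser's, for area-preserving saddles \cite{Mo}. For one-resonant germs one has in general only sectorial normalizations \cite{CS}. For vector fields, Brjuno \cite{Br} isolated a condition on the normal form, his condition A, which separates convergence from divergence in the formal class; see also \cite{Ma,RW}, and \cite{Ch} near invariant tori. We have not found a corresponding criterion for maps in the literature.

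Our purpose is to remove from the theorem of \cite{MS} the non-resonance assumption and the restriction on the moduli, and to give a necessary and sufficient condition, modelled on Brjuno's. After replacing $F$ by $F^{-1}$ if needed, we are in one of two cases.

\smallskip
\emph{The balanced case.} Either all $|\lambda_j|=1$, or there are eigenvalues on both sides of the unit circle. We put $d=n$.

\smallskip
\emph{The one-sided case.} For some $0\le d<n$, we have $|\lambda_j|=1$ for $j\le d$ and $|\lambda_j|<1$ for $j>d$. We write $z=(x,y)\in\C^d\times\C^{n-d}$ and $U=\diag(\lambda_1,\dots,\lambda_d)$, and $\beta=(\beta_{d+1},\dots,\beta_n)$ denotes an exponent of $y$. A normal form has the shape
\[
G(x,y)=\Lambda\big(g(x),N(x,y)\big),
\]
where $N$ is polynomial in $y$ and $N(x,0)=0$. The matrix $\partial_yN(x,0)$ is block diagonal, with one block for each modulus $|\lambda_j|<1$. Let $\sigma_j(x)$, $j>d$, be its eigenvalues, listed block by block, in an algebraic closure of the fraction field of $\C[[x]]$.

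\begin{Definition}\label{defA}
A normal form $G$ satisfies condition \cA{} if the following holds.
\begin{enumerate}[(a)]
\item In the balanced case, there is a formal series $a$ with $a(0)=0$ and $a\circ\Lambda=a$ such that
\[
G_j(z)=\lambda_j\,|\lambda_j|^{a(z)}z_j,\qquad 1\le j\le n.
\]
\item In the one-sided case, $g(x)=x$. Moreover, if $U$ has infinite order, then
\begin{equation}\label{persist}
\sigma^\beta=\sigma_j\quad\text{whenever}\quad|\lambda^\beta|=|\lambda_j|,\ j>d.
\end{equation}
\end{enumerate}
\end{Definition}

Thus \eqref{persist} asks that the quasi-resonances persist along the formal center manifold. For $|\beta|=1$ it says that each block has a single eigenvalue. The condition does not depend on the choice of the normal form of $F$ (Lemma \ref{formal}), so we also say that $F$ satisfies \cA.

\begin{Definition}
Let $\Omega(m)$ be the largest of $1$ and the numbers $|\lambda^\alpha-\lambda_j|^{-1}$, over the non-zero divisors with $|\alpha|\le m$ which involve only $\lambda_1,\dots,\lambda_d$. Condition \cB{} is
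\[
\sum_{k\ge1}2^{-k}\log\Omega(2^k)<\infty .
\]
Condition \cE{} is the existence of $C$ such that every non-zero divisor satisfies
\[
|\lambda^\alpha-\lambda_j|\ge e^{-C|\alpha|}.
\]
\end{Definition}

In the balanced case \cB{} implies \cE. In the one-sided case \cB{} concerns only the eigenvalues of modulus one.

\begin{Theorem}\label{main}
Assume that some eigenvalue of $A$ is not a root of unity, and that \cB{} holds. The following are equivalent:
\begin{enumerate}[\rm(I)]
\item every germ in $[F]$ is normalizable;
\item $F$ is normalizable, and every germ in $[F]$ is holomorphically conjugate to $F$;
\item conditions \cA{} and \cE{} hold.
\end{enumerate}
The implication {\rm(I)}$\Rightarrow${\rm(III)} is true without \cB.
\end{Theorem}

As a first consequence, we find the linear parts for which the conclusion of the Poincar\'e--Dulac theorem on contractions remains valid.

\begin{Corollary}\label{cor1}
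Under the assumptions of Theorem \ref{main}, every germ with linear part $A$ is normalizable if and only if \cE{} holds and the block of $A$ corresponding to $\lambda_1,\dots,\lambda_d$ is diagonal and has no resonance of its own. In that case all normal forms are polynomial.
\end{Corollary}

The second consequence has no arithmetic assumption.

\begin{Corollary}\label{cor2}
In the one-sided case, suppose that $\lambda_1,\dots,\lambda_d$ generate a group of rank at most one, for instance that $d\le1$. Then each of {\rm(I)} and {\rm(II)} is equivalent to the conjunction of \cA, \cB{} and \cE.
\end{Corollary}

\begin{Remark}
In \cite{MS} the Jordan blocks belong to eigenvalues of modulus less than one. This is used in Section 4 of that paper, and is needed in view of Yoccoz's example. The only normal form is then $A$, and it satisfies \cA. The Diophantine conditions of \cite{MS} imply \cB{} and \cE, because in the one-sided case the divisors with $|\lambda^\alpha|\ne|\lambda_j|$ stay away from $0$. So Theorem \ref{main} contains their theorem. Corollary \ref{cor1} already allows arbitrary resonances $\lambda^\alpha=\lambda_j$ with $|\lambda_j|<1$. Moser's theorem is the balanced case with $n=2$, $\lambda_1\lambda_2=1$ and $|\lambda_1|\ne1$.

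For an example with infinitely many resonances, let $\omega$ be a Brjuno multiplier, $0<|\mu|<1$, and
\[
F(x,y)=\big(\omega x_1,\ \omega^{-1}x_2,\ \mu M(x_1x_2)\,y\big),\qquad y\in\C^2,\quad M(0)=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Then $[F]$ is a single holomorphic class if and only if $(\operatorname{tr}M)^2\equiv4\det M$.
\end{Remark}

\begin{Remark}
Two questions are not settled here. We do not claim that \cB{} is necessary outside the situation of Corollary \ref{cor2}. We also do not characterize (I) when all the eigenvalues are roots of unity. The implication (III)$\Rightarrow$(II) remains true there, but (I)$\Rightarrow$(III) fails for $\Lambda=I$, since every germ is then a normal form.
\end{Remark}

The convergence proof begins with Brjuno's scheme of doubling the order, which settles the balanced case. In the one-sided case it reduces the problem to a linear cocycle over $U$. Because of the resonances, the same exponentially small divisor then occurs infinitely often. We show that the resolvent of the cocycle contains it only to a bounded power, by the maximum principle in the spectral parameter. For divergence, we use polynomial dependence on a parameter, an idea of Yu.S.~Il'yashenko \cite{Il} developed by Yoccoz \cite{Yo} and R.~P\'erez-Marco \cite{PM1,PM2}. It gives a bound on the inverse of the homological operator, and we extract \cA{} from this bound by taking finite differences.

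Section \ref{s2} fixes the notations. Section \ref{s3} deals with the homological equation and Section \ref{s4} with the resolvent. We prove (III)$\Rightarrow$(II) in Section \ref{s5} and (I)$\Rightarrow$(III) in Section \ref{s6}; the implication (II)$\Rightarrow$(I) is obvious. The corollaries are proved in Section \ref{s7}.

\section{Notations and preliminaries}\label{s2}

For $h=\sum h_\alpha z^\alpha$ we put $\|h\|_r=\sum|h_\alpha|r^{|\alpha|}$, and $H_r$ is the Banach algebra of series of finite norm. The norm of a vector is the largest norm of a component. The norm of a matrix, or of the row $dh$, is the largest sum of the norms along a row. The symbol $O(m)$ stands for a series of order at least $m$. If $\Phi,\Phi'$ fix $0$ and $\|\Phi\|_r,\|\Phi'\|_r\le\rho$, then
\begin{equation}\label{comp}
\|h\circ\Phi\|_r\le\|h\|_\rho,\qquad\|h\circ\Phi-h\circ\Phi'\|_r\le\|dh\|_\rho\|\Phi-\Phi'\|_r.
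\end{equation}
For $0<\tau<1$ we have
\begin{equation}\label{cauchy}
\|dh\|_{1-\tau}\le\tau^{-1}\|h\|_1,\qquad\|h\|_{\tau r}\le\tau^m\|h\|_r\ \text{ if }h=O(m).
\end{equation}
Diagonal linear changes of coordinates do not affect our statements. They allow us to make $A-\Lambda$, and then $\|DF-A\|_1$, as small as we wish.

Let $\Gamma\subset\C^*$ be the group generated by the $\lambda_j$. The \emph{character} of the monomial $z^\alpha$ is $\lambda^\alpha$, and that of the field $z^\alpha e_j$ is $\lambda^\alpha/\lambda_j$. The component of character $\chi$ of a series or a field is indicated by the subscript $\chi$. If $G$ commutes with $\Lambda$, then $h\mapsto h\circ G$, $v\mapsto v\circ G$ and $v\mapsto DG\,v$ preserve characters. We set $\ell_j=\log|\lambda_j|$ and $L=\diag(\ell_1,\dots,\ell_n)$. A map commuting with $\Lambda$ commutes with all $e^{tL}$.

The operator $C_Fh=h\circ F$ acts on each space of jets. For a normal form $G$, put $G_u=\Lambda^{-1}G$. Then $C_G=C_\Lambda C_{G_u}$ is the multiplicative Jordan decomposition on each space of jets. Let $\Pi_\chi$ be the operator on $\C[[z]]$ which induces, on each space of jets, the spectral projection of $C_F$ for $\chi$. In formal coordinates where $F$ is a normal form, $\Pi_\chi h=h_\chi$.

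\begin{Lemma}\label{formal}
\begin{enumerate}[\rm(a)]
\item A formal conjugacy between two normal forms commutes with $\Lambda$.
\item If $\psi_j=\Pi_{\lambda_j}z_j$, then $\psi$ is tangent to the identity and $\psi\circ F\circ\psi^{-1}$ is a normal form.
\item If one normal form of $F$ satisfies \cA, then all of them do.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (a) is the uniqueness of the Jordan decomposition. In (b), the $1$-jet of $\psi_j$ is $z_j$. If $F=\Phi\circ G\circ\Phi^{-1}$ with $G$ a normal form, then $\psi_j\circ\Phi$ has character $\lambda_j$. So $\psi\circ\Phi$ commutes with $\Lambda$, which gives (b).

For (c), let $G'=\Theta^{-1}\circ G\circ\Theta$, with $\Theta$ commuting with $\Lambda$. In the balanced case, $G(z)=\Lambda e^{a(z)L}z$ gives
\begin{equation}\label{atheta}
G'(z)=\Lambda e^{a(\Theta(z))L}z.
\end{equation}
In the one-sided case $\Theta=(\theta(x),Q(x,y))$, and $g=\mathrm{id}$ gives $g'=\mathrm{id}$. The block diagonal matrix $\partial_yQ(x,0)$ then conjugates $\partial_yN(\theta(x),0)$ to $\partial_yN'(x,0)$, so \eqref{persist} is preserved.
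\end{proof}

In the one-sided case we need two finite dimensional spaces. For a modulus $\mu=|\lambda_j|<1$, let $\mathcal P_\mu$ be spanned by the monomials $y^\beta$ with $|\lambda^\beta|=\mu$. Let $\mathcal W$ be spanned by the fields $y^\beta e_j$ with $j>d$ and $|\lambda^\beta|=|\lambda_j|$. If $G_u=(x,N(x,y))$, then $h\mapsto h\circ G_u$ on $\mathcal P_\mu[[x]]$ and $v\mapsto(DG_u)^{-1}\,v\circ G_u$ on $\mathcal W[[x]]$ are $\C[[x]]$-linear. They are triangular with respect to the degree in $y$, and their diagonal parts are induced by $\partial_yN(x,0)$. Hence
\begin{equation}\label{eigen}
\text{their eigenvalues are the }\sigma^\beta\text{ and the }\sigma^\beta/\sigma_j\text{ respectively.}
\end{equation}

\section{Decomposition of the homological operator and estimate of its inverse}\label{s3}

In this section $F$ satisfies \cA. In the one-sided case we write $F=(F_x,F_y)$. Then $A=U\oplus B$, and we choose the coordinates so that $\|B\|<1$. We say that $F$ is \emph{prepared to order $m$} if
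\begin{itemize}
\item in the balanced case, the $m$-jet of $F$ commutes with $\Lambda$;
\item in the one-sided case, $F_x=Ux+O(m+1)$ and $F_y(x,0)=O(m+1)$.
\end{itemize}
In both cases $F$ is prepared to order $1$.

\begin{Proposition}\label{step}
There is $C\ge1$, depending only on $A$, with the following property for all small $\delta$. Suppose that $F$ is prepared to order $m$ and $\|DF-A\|_1\le\delta$. Then there are a decomposition $F=G+R$ and a field $v$, with $R,v=O(m+1)$, such that
\[
\|DG-A\|_1\le C\delta,\qquad\|R\|_1+\|v\|_1+\|v\circ G\|_1\le C\,\Omega(2m)^2,
\]
and $\tilde F=(I+v)^{-1}\circ F\circ(I+v)$ is prepared to order $2m$.
\end{Proposition}
\begin{proof}
Whenever $R,v=O(m+1)$, Taylor's formula gives
\begin{equation}\label{hom}
\tilde F=G+R-(v\circ G-DG\,v)+O(2m+1).
\end{equation}

\emph{Balanced case.} The Poincar\'e--Dulac procedure gives a normal form with the same $m$-jet as $F$. By Lemma \ref{formal}, this is also the $m$-jet of
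\[
G(z)=\Delta(z)z,\qquad\Delta=\Lambda e^{aL},
\]
where $a$ is a polynomial of character $1$ and degree less than $m$, with $a(0)=0$. We take $a=0$ if $L=0$. Otherwise choose $\ell_j\neq0$, and let $F_j^{[m]}$ be the $m$-jet of $F_j$. Then $\ell_ja$ is a truncation of $\log(F^{[m]}_j/\lambda_jz_j)$. Hence $\|a\|_1+\|da\|_1\le C\delta$, which gives the bounds on $G$ and on $R=F-G$.

On a field $v$ of character $\chi$, the homological operator is
\[
v\circ G-DG\,v=\Delta\big(d_\chi v-(da\cdot v)Lz\big),\qquad d_\chi=\chi|\chi|^a-1 .
\]
Let $R'$ be the $2m$-jet of $\Delta^{-1}R$, and put
\[
v=\sum_{\chi\ne1}\Big(\frac{R'_\chi}{d_\chi}+\frac{da\cdot R'_\chi}{d_\chi^2}\,Lz\Big).
\]
Since $da\cdot Lz=0$, we have exactly
\begin{equation}\label{exact}
v\circ G-DG\,v=\Delta\sum_{\chi\ne1}R'_\chi .
\end{equation}
By \eqref{hom}, $\tilde F$ is prepared to order $2m$.

To estimate $1/d_\chi$, assume $\|a\|_1\le1/20$ and put $t=\log|\chi|$. If $|t|\le1$, then
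\[
\|d_\chi-(\chi-1)\|_1\le e^t(e^{|t|/20}-1)\le\tfrac12|e^t-1|\le\tfrac12|\chi-1|.
\]
If $|t|\ge1$, then $\chi|\chi|^a$ or its inverse has norm at most $1/2$. In all cases $\|1/d_\chi\|_1\le2\max(1,|\chi-1|^{-1})$, which is at most $C\Omega(2m)$ for the characters occurring in $R'$. This bounds $v$, and then \eqref{exact} bounds $v\circ G$.

\emph{One-sided case.} Take $G=(Ux,f)$ with $f=F_y(x,y)-F_y(x,0)$. Then $R=F-G$ has components
\[
R_x=R_0(x)+R_1(x,y),\qquad R_1(x,0)=0,\qquad R_y=R_y(x).
\]
The maps $G-A$ and $R$ consist of monomials of $F-A$, so they satisfy the stated bounds. Put $M(x)=\partial_yf(x,0)$. For small $\delta$ we have $\|f\|_1,\|M\|_1\le\theta$, with a fixed $\theta<1$. Thus $C_G$ has norm at most $1$ on $H_1$, and at most $\theta$ on the series vanishing at $y=0$.

We take $v=(\xi_0(x)+\xi_1(x,y),\eta(x))$. Neumann series give solutions of
\[
\xi_1\circ G-U\xi_1=R_1,\qquad\eta\circ U-M\eta=R_y,
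\]
of order at least $m+1$ and of bounded norm. We obtain $\xi_0$ by dividing each non-resonant term of $R_0$ of degree at most $2m$ by its divisor. So $\|v\circ G\|_1\le\|v\|_1\le C\Omega(2m)$. By \eqref{hom},
\[
\tilde F_x=Ux+\rho(x)+O(2m+1),\qquad\tilde F_y(x,0)=O(2m+1),
\]
where $\rho=O(2)$ has degree at most $2m$ and commutes with $U$.

It remains to see that $\rho=0$. The $2m$-jets of functions of $x$ form a $C_{\tilde F}$-invariant space on which all eigenvalues have modulus one. By \cA, $C_{\tilde F}$ is semi-simple on the sum of its generalized eigenspaces for the eigenvalues of modulus one. Hence the unipotent part $I+U^{-1}\rho$ of $U+\rho$ is trivial to order $2m$.
\end{proof}

\section{Estimate of the resolvent of a cocycle}\label{s4}

Let $\omega=(\lambda_1,\dots,\lambda_d)$ have entries of modulus one and satisfy \cB. Let $M(x)$ be a convergent $s\times s$ matrix such that the eigenvalues $\nu_1,\dots,\nu_s$ of $M(0)$ have modulus one. Define
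\[
Tv(x)=M(x)\,v(Ux),\qquad v\in\C[[x]]^s.
\]
In this section the norm of a vector is the sum of the norms of its components, so that operator norms are computed column by column. For a finite set $W\subset\N^d$, put
\[
\Sigma_W=\{\omega^k\nu_i:k\in W,\ 1\le i\le s\},\qquad\delta_W(\zeta)=\min\big(1,\operatorname{dist}(\zeta,\Sigma_W)\big).
\]

\begin{Proposition}\label{resolvent}
Suppose that the Jordan blocks of $T$ on every space of jets have size at most $s$, and put $K=s^2(s+1)$. There are $r,C>0$ such that, for every $p$, the estimate
\[
\|(\zeta-T)^{-1}\|_r\le C\,\delta_W(\zeta)^{-K},\qquad W=\{k:|k|\le p\},
\]
holds on the space of $p$-jets.
\end{Proposition}
\begin{proof}
We order $\N^d$ componentwise. A finite set $W$ is \emph{convex} if it contains the box $[l,k]$ whenever it contains $l\le k$. It has \emph{width at most $m$} if the degrees of any two of its elements differ by less than $m$.

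For convex $W$, let $T_W$ be the compression of $T$ to $\bigoplus_{k\in W}x^k\C^s$. It is induced by $T$ on a quotient of two invariant subspaces of a space of jets. So its spectrum is $\Sigma_W$, and $R_W(\zeta)=(\zeta-T_W)^{-1}$ has poles of order at most $s$. The block of $R_W$ going from $l$ to $k$ vanishes unless $l\le k$, and depends only on the box $[l,k]$.

Fix $r_0$ with $\|M\|_{r_0}<\infty$. Suppose that $W$ is partitioned into $q\le s+1$ convex sets $W_h$, the index $h$ being non-decreasing for the order of $\N^d$. Block triangular inversion gives
\begin{equation}\label{block}
\|R_W\|_r\le C\max\big(1,\max_h\|R_{W_h}\|_r\big)^q,\qquad r\le r_0 .
\end{equation}

We construct decreasing radii $r_p$ such that, for all convex $W$ of width at most $2^p$,
\begin{equation}\label{ind}
\|R_W(\zeta)\|_{r_p}\le c_p\,\delta_W(\zeta)^{-K},\qquad c_{p+1}=c_p+2^{-p}.
\end{equation}
For $p=0$, the operator $T_W$ is block diagonal with blocks $\omega^kM(0)$, and \eqref{ind} holds for some $c_0$. Assume \eqref{ind} for $p$, and put $m=2^p$. The constants $C$ below do not depend on $p$.

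Cutting according to the degree and using \eqref{block}, we get
\begin{equation}\label{crude}
\|R_W(\zeta)\|_{r_p}\le C\,\delta_W(\zeta)^{-2K}
\end{equation}
for all convex $W$ of width at most $2m$. We have to bring the exponent back to $K$. Fix such a set $W$ and a point $\zeta_0\notin\Sigma_W$. Let $\gamma=1/\Omega(2m)$, and let $\mathbb D$ be the open disc of center $\zeta_0$ and radius $\gamma/2$.

\emph{Step 1.} Let $W'\subset W$ be convex, and suppose that $\Sigma_{W'}\cap\mathbb D$ has at most $s$ points. Some circle in $\mathbb D$ centered at $\zeta_0$ stays at distance at least $\gamma/(4s+4)$ from $\Sigma_{W'}$. The function
\[
R_{W'}(\zeta)\prod_{\chi\in\Sigma_{W'}\cap\mathbb D}(\zeta-\chi)^s
\]
is holomorphic in $\mathbb D$. By \eqref{crude}, its norm on that circle is at most $C\gamma^{-2K}$. The maximum principle gives
\begin{equation}\label{few}
\|R_{W'}(\zeta_0)\|_{r_p}\le C\gamma^{-2K}\delta_W(\zeta_0)^{-s^2}.
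\end{equation}

\emph{Step 2.} For $k\in W$, let $J(k)$ be the set of indices $i$ such that $\omega^l\nu_i\in\mathbb D$ for some $l\in W$ with $l\le k$. This set increases with $k$. So the sets $W_h=\{k\in W:\#J(k)=h\}$, $0\le h\le s$, form a partition as in \eqref{block}.

Fix $l\in W_h$ and let $W'=\{k\in W_h:k\ge l\}$. For each $i\in J(l)$ choose $l_i\le l$ in $W$ with $\omega^{l_i}\nu_i\in\mathbb D$. If $k\in W'$ and $\omega^k\nu_i\in\mathbb D$, then $i\in J(k)=J(l)$, and
\[
k-l_i\in\N^d,\qquad|k-l_i|<2m,\qquad|\omega^{k-l_i}\omega_1-\omega_1|<\gamma .
\]
By the definition of $\Omega$, this forces $\omega^k=\omega^{l_i}$. Hence Step 1 applies to $W'$. The columns of $R_{W_h}$ at $l$ are columns of $R_{W'}$, so $R_{W_h}(\zeta_0)$ also satisfies \eqref{few}. Now \eqref{block} yields
\[
\|R_W(\zeta_0)\|_{r_p}\le L_p\,\delta_W(\zeta_0)^{-K},\qquad L_p=C\,\Omega(2m)^{2K(s+1)}\ge1.
\]

\emph{Step 3.} Put $r_{p+1}=r_p(mL_p)^{-1/m}$, and consider a column of $R_W(\zeta_0)$ at $l$. Its entries at $k\ge l$ with $|k-l|<m$ form a column of the resolvent for a convex set of width at most $m$. By \eqref{ind}, they contribute at most $c_p\delta_W(\zeta_0)^{-K}$ to the operator norm at radius $r_{p+1}$. The other entries contribute at most
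\[
(r_{p+1}/r_p)^mL_p\,\delta_W(\zeta_0)^{-K}=2^{-p}\delta_W(\zeta_0)^{-K}.
\]
This proves \eqref{ind} for $p+1$. The $c_p$ are bounded, and $r=\lim r_p$ is positive by \cB.
\end{proof}

\section{Convergence proof}\label{s5}

We assume \cA, \cB{} and \cE, and prove (II). These conditions are shared by all the germs of $[F]$.

\subsection{Induction}

\begin{Lemma}\label{iteration}
The germ $F$ is holomorphically conjugate to a germ which is prepared to every order.
\end{Lemma}
\begin{proof}
Let $C,\delta$ be as in Proposition \ref{step}, with $C\delta\|A^{-1}\|\le1/4$. For a small $\varepsilon>0$, put
\[
\varepsilon_k=4^{-k}\varepsilon,\qquad\tau_k=2^{-k-2},\qquad K_k=C\,\Omega(2^{k+1})^2 .
\]
Start from $F_0=F$ and a radius $r_0$ with $\|DF-A\|_{r_0}\le\delta/2$. Suppose that $F_k$ is prepared to order $m=2^k$ and that $\|DF_k-A\|_{r_k}\le\delta$. After rescaling, Proposition \ref{step} gives $G$, $R$ and $v=v_k$. We put
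\[
w=v\circ G,\qquad F_{k+1}=(I+v)^{-1}\circ F_k\circ(I+v),
\]
\[
\rho_k=r_k(\varepsilon_k/K_k)^{1/m},\qquad r_{k+1}=(1-3\tau_k)\rho_k .
\]
To estimate $F_{k+1}$, rescale so that $\rho_k=1$. By \eqref{cauchy}, the norms $\|R\|_1,\|v\|_1,\|w\|_1$ are at most $\varepsilon_k$, and still $\|DG-A\|_1\le C\delta$.

Write $F_{k+1}=G\circ(I+h)$. The conjugacy equation becomes $(G+w)\circ(I+h)=F_k\circ(I+v)$, that is,
\[
Ah=F_k\circ(I+v)-G-\big[(G-A)\circ(I+h)-(G-A)\big]-w\circ(I+h).
\]
We view this as a fixed point equation on the ball $\|h\|_{1-2\tau_k}\le\tau_k$, $h=O(2)$. By \eqref{comp} and \eqref{cauchy}, its Lipschitz constant is at most $\|A^{-1}\|(C\delta+\varepsilon_k/\tau_k)\le1/2$. The image of $0$ has norm at most $C'\varepsilon_k\le\tau_k/2$. Here $C'$, and $C''$ below, depend only on $A$. Hence $\|h\|_{1-2\tau_k}\le2C'\varepsilon_k$. Since $F_{k+1}-F_k=G\circ(I+h)-G-R$, we obtain, in the original scale,
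\[
\|DF_{k+1}-DF_k\|_{r_{k+1}}\le C''\varepsilon_k/\tau_k=4C''\varepsilon\,2^{-k}.
\]
For small $\varepsilon$ these terms add up to less than $\delta/2$, so the induction continues.

By \cB, $r_\infty=\lim r_k>0$. Also $\|I+v_k\|_{r_{k+1}}\le r_k$. Thus the maps $(I+v_0)\circ\dots\circ(I+v_k)$ have norm at most $r_0$ at radius $r_\infty$. Each of their Taylor coefficients is eventually constant, so they have a holomorphic limit. It is the required conjugacy.
\end{proof}

In the balanced case this proves that $F$ is normalizable.

\subsection{The contracting variables}

In the one-sided case we may now assume that $F=(Ux,f(x,y))$ with $f(x,0)=0$. We have $\Pi_{\lambda_i}x_i=x_i$. By Lemma \ref{formal}(b), it suffices to prove that the series $\Pi_{\lambda_j}y_j$ converge, in some holomorphic coordinates of this type.

We first separate the moduli, as in the theory of non-stationary normal forms \cite{GK}. A diagonal change of coordinates makes $\delta=\|F-\Lambda\|_1$ as small as we wish. With $\theta=\max_{j>d}|\lambda_j|+\delta<1$, testing on monomials gives
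\[
\|C_F-C_\Lambda\|\le\delta\sup_{p\ge1}p\,\theta^{p-1}\quad\text{on }H_1 .
\]
The operator $C_\Lambda$ is diagonal, and the moduli of its eigenvalues accumulate only at $0$. For $j>d$, choose a thin annulus around the circle $|\zeta|=|\lambda_j|$, whose closure contains no eigenvalue of another modulus. For small $\delta$ the resolvent of $C_F$ on $H_1$ exists on its boundary. The integral over this boundary,
\[
y_j'=\frac1{2\pi i}\oint(\zeta-C_F)^{-1}y_j\,d\zeta,
\]
belongs to $H_1$. Passing to jets, we see that $y_j'=\sum_{|\chi|=|\lambda_j|}\Pi_\chi y_j=y_j+O(2)$.

If $U$ has finite order, the eigenvalues themselves accumulate only at $0$. We then use a small disc around $\lambda_j$ instead of the annulus. The integral is $\Pi_{\lambda_j}y_j$, and we are done.

Assume now that $U$ has infinite order. Let $\mathcal Z_\mu$ be the image of $\sum_{|\chi|=\mu}\Pi_\chi$. In normal form coordinates one sees that $\mathcal Z_\mu\mathcal Z_{\mu'}\subset\mathcal Z_{\mu\mu'}$. We have $x_i\in\mathcal Z_1$ and $y'_j\in\mathcal Z_{|\lambda_j|}$. We take $(x,y')$ as coordinates and drop the primes. Then $\mathcal Z_\mu=\mathcal P_\mu[[x]]$.

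Fix $j>d$, and let $\mu=|\lambda_j|$ and $s=\dim\mathcal P_\mu$. In the basis $y^\beta$, the restriction of $C_F$ to $\mathcal Z_\mu$ has the form
\[
Tv(x)=M(x)v(Ux),
\]
with $M$ convergent. The eigenvalues of $M(0)$ are the $\lambda^\beta$ of modulus $\mu$.

In the formal coordinates $(x,\hat y)$, with $\hat y_i=\Pi_{\lambda_i}y_i$, the map $F$ is a normal form $G$. The $\hat y^\beta$ form another basis of $\mathcal Z_\mu$ over $\C[[x]]$. We have $T=T_sT_u$, where the commuting operators $T_s,T_u$ are induced by $\Lambda$ and $G_u$. By \cA{} and \eqref{eigen}, $T_u$ is $\C[[x]]$-linear and has a single eigenvalue $\sigma=s^{-1}\operatorname{tr}T_u$. This series satisfies $\sigma(0)=1$, and $\sigma\circ U=\sigma$ because $T_u$ commutes with $T_s$.

\emph{The series $\sigma$ converges.} The matrix $\hat M$ of $T$ in the basis $\hat y^\beta$ has determinant $\sigma^s\det M(0)$. If $Q(x)$ is the change of basis, then $M(x)Q(Ux)=Q(x)\hat M(x)$. With $h=\log(\det Q/\det Q(0))$, this gives
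\[
\log\frac{\det M}{\det M(0)}=s\log\sigma+h-h\circ U .
\]
So $s\log\sigma$ is the component of character $1$ of a convergent series.

The operator $\sigma^{-1}T$ therefore has a convergent matrix. It is the product of the commuting operators $T_s$ and $\sigma^{-1}T_u$, and $(\sigma^{-1}T_u-1)^s=0$ by the Cayley--Hamilton theorem. Hence it has the same spectral projections as $T$, and its Jordan blocks on every space of jets have size at most $s$. Proposition \ref{resolvent} applies to $(\mu\sigma)^{-1}T$.

On $p$-jets in $x$, the eigenvalue $\lambda_j/\mu$ of this operator is at distance at least $2e^{-C(p+1)}$ from the others, by \cE. We integrate the resolvent over the circle of radius $e^{-C(p+1)}$ around it. This shows that the $p$-jet of $\Pi_{\lambda_j}y_j$ has norm at most $C'e^{CK(p+1)}$ at a fixed radius. So this series converges, and $F$ is normalizable.

\subsection{From formal to holomorphic conjugacy}

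We use the following equivariant form of Artin's approximation theorem, due to E.~Bierstone and P.~Milman \cite{BM}. \emph{Let a complex reductive group act linearly on $\C^p$ and $\C^q$, and let $\mathcal F(x,u)=0$ be a finite system of convergent equations at $0\in\C^p\times\C^q$. If it has an equivariant formal solution $u(x)$ with $u(0)=0$, then it has equivariant convergent solutions which agree with it to any prescribed order.} We apply it to the Zariski closure of the group generated by $\Lambda$. This group is diagonalizable, hence reductive.

All the germs of $[F]$ are normalizable. It remains to show that two convergent normal forms $G,G'\in[F]$ are holomorphically conjugate. By Lemma \ref{formal}, there is a formal conjugacy $\Theta$ between them, and it commutes with $\Lambda$.

In the balanced case with $L=0$, we have $G=G'=\Lambda$. If $L\ne0$, the series $a,a'$ of $G,G'$ converge. By \eqref{atheta}, a map $\Theta$ commuting with $\Lambda$ is a conjugacy exactly when $a(\Theta(z))=a'(z)$. The approximation theorem gives a convergent solution.

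In the one-sided case, $\Theta=(\theta(x),Q(x,y))$. The components $Q_j=\sum_\beta Q_{j\beta}(x)y^\beta$ are finite sums, and $Q_{j\beta}$ has character $\lambda_j/\lambda^\beta$. For such a map the conjugacy equation is
\[
N\big(\theta(x),Q(x,y)\big)=Q\big(x,N'(x,y)\big).
\]
Comparing the coefficients in $y$ gives finitely many convergent equations in $x$ and the unknowns $\theta(x)$, $Q_{j\beta}(x)-Q_{j\beta}(0)$. The approximation theorem applies again, and (II) is proved.

\section{Divergence proof}\label{s6}

We now assume (I), and that some eigenvalue is not a root of unity. We do not assume \cB. By (I), the class $[F]$ contains a convergent normal form $G$. After a dilation, $\|DG\|_1<\infty$. We must prove \cA{} and \cE.

\subsection{A bound for the homological operator}

Given a homomorphism $w:\Gamma\to\Z$, we call a field \emph{positive} if it is $O(2)$ and the characters of all its monomials satisfy $w(\chi)>0$.

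\begin{Lemma}\label{positive}
For each convergent positive field $R$, there is a unique positive formal field $\phi$ with $(G+R)\circ(I+\phi)=(I+\phi)\circ G$. Moreover, $\phi$ converges.
\end{Lemma}
\begin{proof}
The equation reads
\begin{equation}\label{conj}
\phi\circ G-\big(G\circ(I+\phi)-G\big)=R\circ(I+\phi).
\end{equation}
If $\phi$ is positive, so is each of the three terms. In degree $k$, the equation expresses $\phi_k\circ A-A\phi_k$ through the homogeneous parts of lower degree. On fields of character $\chi$, the operator $v\mapsto v\circ A-Av$ has eigenvalues of the form $\lambda_j(\chi-1)$. It is thus invertible on positive fields, and $\phi$ exists and is unique.

In particular $G+R\in[F]$. By (I), a convergent $\Psi$ conjugates it to a normal form. By Lemma \ref{formal}, $\Theta=(I+\phi)^{-1}\circ\Psi$ commutes with $\Lambda$. In $\Psi=\Theta+\phi\circ\Theta$ the last term is positive, so $\Theta$ is the component of character $1$ of $\Psi$. Hence $\Theta$ converges, and so does $I+\phi=\Psi\circ\Theta^{-1}$.
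\end{proof}

\begin{Proposition}\label{bound}
There are $0<r<1$ and $C$ with the following property. Let $\chi\in\Gamma$ not be a root of unity, and let $R=O(2)$ be a field of character $\chi$. Then the unique formal solution $v=O(2)$ of character $\chi$ of
\[
v\circ G-DG\,v=R
\]
satisfies $\|v\|_r\le C\|R\|_1$.
\end{Proposition}
\begin{proof}
Fix $w$ and a convergent positive $R$. Let $\phi(t)$ be the field given by Lemma \ref{positive} for $tR$, $t\in\C$. Induction in \eqref{conj} shows that $\phi_k(t)$ is a polynomial in $t$ of degree less than $k$. The closed sets $\{t:\|\phi_k(t)\|_1\le p^k\text{ for all }k\}$, $p\in\N$, cover $\C$. By Baire's theorem one of them contains a disc. A polynomial of degree less than $k$, bounded by $p^k$ on a fixed disc, has coefficients bounded by $C^k$. So $v=\partial_t\phi(0)$ converges. It is the positive solution of $v\circ G-DG\,v=R$.

The positive fields with $\|R\|_1<\infty$ form a Banach space, and each coefficient of $v$ is a continuous linear form on it. This space is covered by the closed, convex, symmetric sets $\{R:\|v\|_{1/p}\le p\}$. One of them contains a ball around $0$, which gives the estimate for positive fields.

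Finally, $\Gamma$ is finitely generated. So there are finitely many $w$ such that each $\chi$ of infinite order satisfies $w(\chi)>0$ for one of them.
\end{proof}

\emph{Condition \cE{} follows.} If $\chi=\lambda^\alpha/\lambda_j$ has infinite order, take for $R$ a homogeneous eigenvector of $v\mapsto v\circ A-Av$, of degree $|\alpha|$, character $\chi$ and eigenvalue $\lambda^\alpha-\lambda_j$. The lowest order part of $v$ is $R/(\lambda^\alpha-\lambda_j)$. Hence $|\lambda^\alpha-\lambda_j|\ge r^{|\alpha|}/C$. The remaining divisors take finitely many values, because $\Gamma$ contains only finitely many roots of unity.

We also need a scalar form of the proposition. For a series $h$ whose character $\chi$ has infinite order, let $\mathcal Rh$ be the formal solution $f$, of character $\chi$, of $f\circ G-f=h$. Choose $w\ne0$, and let $Z=\sum w(\lambda_j)z_je_j$. Then $Z\neq0$ and $DG\,Z=Z\circ G$. So $v=fZ$ solves $v\circ G-DG\,v=h\cdot(Z\circ G)$. After increasing $C$, we get
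\begin{equation}\label{scalar}
\|\mathcal Rh\|_r\le C\|h\|_1 .
\end{equation}
The operator $X=\log C_{G_u}$ is a derivation of $\C[[z]]$. It preserves characters and is nilpotent on each space of jets. We have
\begin{equation}\label{series}
\mathcal Rh=\sum_{l\ge0}c_l(\chi)X^lh,\qquad\text{where}\quad\frac1{\chi e^t-1}=\sum_{l\ge0}c_l(\chi)t^l .
\end{equation}

\subsection{First integrals of the unipotent part}

\begin{Lemma}\label{coeff}
For each $T>0$ there are $b>0$ and $p_0$ such that
\[
\max(|c_{p-1}(\chi)|,|c_p(\chi)|)\ge b^p
\]
whenever $p\ge p_0$, $\chi\neq1$ and $\big|\log|\chi|\big|\le T$.
\end{Lemma}
\begin{proof}
List the solutions $t_0,t_1,\dots$ of $\chi e^t=1$ by increasing modulus. They have the same real part. Also $k\pi\le|\operatorname{Im}t_k|\le(k+1)\pi$ and $|t_0-t_1|=2\pi$. The partial fraction expansion gives $c_l=-\sum_kt_k^{-l-1}$ for $l\ge1$. Therefore
\[
t_0^{p+1}(c_{p-1}-t_1c_p)=t_1-t_0-\sum_{k\ge2}(t_k-t_1)(t_0/t_k)^{p+1}.
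\]
Since $|t_0/t_k|^2\le(T^2+\pi^2)/(T^2+k^2\pi^2)$, the last sum tends to $0$ as $p\to\infty$, uniformly in $\chi$. The lemma follows, because $|t_0|,|t_1|\le T+2\pi$.
\end{proof}

We extend $X$ to the ring $\C[[z]][(z_1\cdots z_n)^{-1}]$.

\begin{Lemma}\label{integrals}
Let $\alpha,\alpha'\in\N^n$ satisfy $\lambda^\alpha=\lambda^{\alpha'}$. Suppose that $|\lambda^\alpha|=1$, or that there are eigenvalues on both sides of the unit circle. Then $X(z^{\alpha-\alpha'})=0$.
\end{Lemma}
\begin{proof}
Order the Laurent monomials by total degree, and in equal degree lexicographically, with $z_1\prec\dots\prec z_n$. This order is compatible with products, and every non-zero element of the ring has a smallest monomial. As $A$ is upper triangular, $Xz_j$ contains only monomials larger than $z_j$. By the Leibniz rule, the same holds for every Laurent monomial in place of $z_j$.

Let $u=z^{\alpha-\alpha'}$. Suppose that $Xu\ne0$, with smallest term $\kappa z^\gamma$. For each $q$ we choose a monomial $h_q$, divisible by $z^{q\alpha'}$ and of degree at most $C(q+1)$, whose character $\chi_q$ has infinite order and satisfies $|\log|\chi_q||\le T$. Here $C,T$ do not depend on $q$. To do so, first multiply $z^{q\alpha'}$, if necessary, by a power of one variable so as to bring the modulus of the character into a fixed range. If the character is then a root of unity, multiply by a variable whose eigenvalue is not one.

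For $0\le i\le q$, $u^ih_q$ is an ordinary monomial of character $\chi_q$. For $p\le q$, consider the finite difference
\[
D_p=\sum_{i=0}^p\binom pi(-u)^{p-i}\,\mathcal R(u^ih_q).
\]
By \eqref{scalar}, $z^{p\alpha'}D_p$ is a power series with $\|z^{p\alpha'}D_p\|_r\le C2^p$. On the other hand, $e^{tX}$ is multiplicative. So \eqref{series} gives
\[
D_p=\sum_{l\ge0}c_l(\chi_q)\,\frac{d^l}{dt^l}\Big|_{t=0}\Big((e^{tX}u-u)^p\,e^{tX}h_q\Big).
\]
The derivatives of order $l<p$ vanish, and the one of order $p$ is $p!\,(Xu)^ph_q$. Those of order $l>p$ are sums of multiples of $X^{l_1}u\cdots X^{l_p}u\cdot X^{l_0}h_q$, with $l_1,\dots,l_p\ge1$ and $\sum l_i>p$. They contain only monomials larger than $z^{p\gamma}h_q$.

The coefficient of $z^{p\gamma}h_q$ in $D_p$ is therefore $p!\,c_p(\chi_q)\kappa^p$. The degree of this monomial is bounded by a multiple of $q+1$. Hence $p!\,|c_p(\chi_q)|\le C_1^{q+1}$, with $C_1$ independent of $p$ and $q$. For $p=q-1$ and $p=q$, with $q$ large, this contradicts Lemma \ref{coeff}.
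\end{proof}

\subsection{The balanced case}\label{balanced}

Put $b_j=Xz_j/z_j$. By Lemma \ref{integrals}, $\gamma\cdot b=0$ for all $\gamma\in\Z^n$ with $\lambda^\gamma=1$. Suppose that $Xz_j$ contains a monomial $z^\alpha$ with $\alpha_j=0$. Then $\lambda^\alpha=\lambda_j$, so $b_j=\sum_{i\ne j}\alpha_ib_i$. This is impossible, since only the left side has a pole along $z_j=0$.

Thus $b_j$ is a power series of character $1$. We have $Xb_j=0$ by Lemma \ref{integrals}, and $b_j(0)=0$ by nilpotency. Consequently $G_j=\lambda_jz_je^{b_j}$, and the $b_j$ converge. Decreasing $r$, we assume that they belong to $H_r$. If $\lambda^\alpha$ has infinite order, then
\[
\mathcal Rz^\alpha=\frac{z^\alpha}{\lambda^\alpha e^{\alpha\cdot b}-1}.
\]
By \eqref{scalar}, the denominator has no zero with $0<|z_i|<r$ for all $i$.

Let $\xi\in\mathbb R^n$ have non-negative entries and satisfy $\xi\cdot\ell=0$. Choose $\alpha_q\in\N^n$ at bounded distance from $q\xi$, with $\lambda^{\alpha_q}$ of infinite order. The principal values $\log\lambda^{\alpha_q}$ are bounded. Fix $z$ with $0<|z_i|<r$. The functions
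\[
t\longmapsto q^{-1}\big(\log\lambda^{\alpha_q}+\alpha_q\cdot b(tz)\big)
\]
have no zero in the unit disc. They converge uniformly to $\xi\cdot b(tz)$, which vanishes at $t=0$. By Hurwitz's theorem, $\xi\cdot b\equiv0$.

In the balanced case $\ell^\perp$ contains a vector with positive entries, so these $\xi$ span $\ell^\perp$. Hence $b=a\ell$ for a series $a$ of character $1$ vanishing at $0$. This is \cA.

\subsection{The one-sided case}

The derivation $X$ preserves $\C[[x]]$, and Lemma \ref{integrals} applies to monomials in $x$. If $U^q=I$ for some $q\ge1$, it gives $X(x_i^q)=0$. Then $Xx_i=0$, and \cA{} holds.

Suppose that $U$ has infinite order, say that $\lambda_1$ is not a root of unity. The argument of Subsection \ref{balanced}, in the variables $x$ alone and with $\ell=0$, gives $g(x)=x$. Let $Y(x)$ be the matrix of $v\mapsto(DG_u)^{-1}v\circ G_u$ on $\mathcal W[[x]]$. It is convergent, and $Y(0)$ is unipotent. By \eqref{eigen}, it remains to prove that $Y(x)$ is unipotent.

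For $v\in\mathcal W[[x]]$ of character $\chi$, we have $v\circ G-DG\,v=DG\,(\chi Y-1)v$. Let $e$ be a monomial field in $\mathcal W$, of character $\nu$; note that $|\nu|=1$. For all $p\ge1$ but at most one, $\chi=\lambda_1^p\nu$ has infinite order. Proposition \ref{bound}, with $R=DG\,x_1^pe$, shows that
\[
x_1^p\,(\chi Y(x)-1)^{-1}e
\]
extends holomorphically to the polydisc of radius $r$.

Restrict to a line $x=tx^0$ with $x^0_1\ne0$, and write $Y(t)$ for $Y(tx^0)$. The numbers $\zeta=1/\chi$ form a set $\mathcal D$ which is dense in the unit circle and does not contain $1$. For $\zeta\in\mathcal D$, the vector $(\zeta-Y(t))^{-1}e$ is holomorphic in a disc $|t|<\rho$ independent of $\zeta$. Indeed, at $t=0$ the matrix is invertible, and elsewhere $x_1\ne0$.

Let $P(t,\zeta)$ be the monic polynomial in $\zeta$ of least degree $q$, over the field of meromorphic germs in $t$, such that $P(t,Y(t))e=0$. Its roots are eigenvalues of $Y(t)$. So its coefficients are holomorphic, and $P(0,\zeta)=(\zeta-1)^q$. Decreasing $\rho$, we may assume that $e,Ye,\dots,Y^{q-1}e$ are independent for $0<|t|<\rho$. Now
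\[
P(t,\zeta)\,(\zeta-Y)^{-1}e=Y^{q-1}e+(\text{a combination of }e,\dots,Y^{q-2}e),
\]
and the right side does not vanish for $0<|t|<\rho$. Hence, for $\zeta\in\mathcal D$, the function $P(\cdot,\zeta)$ has no zero in $|t|<\rho$.

Write $P=(\zeta-1)^{q'}P_1$ with $P_1(\cdot,1)\not\equiv0$, and let $\zeta\to1$ in $\mathcal D$. Hurwitz's theorem gives $P_1(0,1)\ne0$. Thus $q'=q$ and $(Y(t)-1)^qe=0$. This holds for every $e$ and for a dense set of lines, so $Y(x)$ is unipotent. The proof of Theorem \ref{main} is complete. \qed

\section{Proof of the corollaries}\label{s7}

\begin{proof}[Proof of Corollary \ref{cor1}]
Suppose that every germ with linear part $A$ is normalizable. By Theorem \ref{main}, \cE{} holds and every convergent normal form satisfies \cA. Applied to $G=A$, this shows that the block is diagonal. If it had a resonance $\lambda^\alpha=\lambda_j$, then $G=A+z^\alpha e_j$ would violate \cA. This is clear in the one-sided case, and in the balanced case with $L=0$. In the remaining case some $i\ne j$ has $\ell_i\ne0$, and $G_i=\lambda_iz_i$ would force $a=0$.

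Conversely, suppose that the block is diagonal and non-resonant. In the balanced case the only normal form is $\Lambda$. In the one-sided case, $g(x)=x$, and no non-constant monomial in $x$ has character $1$. The characteristic polynomials of the blocks of $\partial_yN(x,0)$ are invariant under $U$, hence constant. So all $\sigma_j=1$, and \cA{} holds. Theorem \ref{main} applies.

Finally, for fixed $\beta$ and $j$, the exponents $k\in\N^d$ for which $x^ky^\beta e_j$ has character $1$ are pairwise incomparable. By Dickson's lemma they are finite in number. So normal forms are polynomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Theorem \ref{main}, we only have to deduce \cB{} from (I). In rank zero $\Omega$ is bounded. In rank one we argue as P\'erez-Marco does for linearization in \cite{PM2}.

Let $\lambda_1$ have infinite order, and let $G\in[F]$ be a convergent normal form. It satisfies \cA. Choose $w$ with $w(\lambda_1)>0$, and apply Lemma \ref{positive} to $R=x_1^2e_1$. The first component $\varphi(t)$ of $(I+\phi)(te_1)$ converges, and
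\[
\varphi(\lambda_1t)=\lambda_1\varphi(t)+\varphi(t)^2,\qquad\varphi'(0)=1 .
\]
Yoccoz \cite{Yo} proved that if $\lambda_1t+t^2$ is linearizable, with $|\lambda_1|=1$, then $\lambda_1$ satisfies the one-dimensional Brjuno condition.

Since the rank is one, there is $q\ge1$ with the following property. Each $\chi=\lambda^\alpha/\lambda_j$ involving only $\lambda_1,\dots,\lambda_d$ satisfies $\chi^q=\lambda_1^p$ for some $p\in\Z$ with $|p|\le C|\alpha|$. If $p=0$, then $\chi$ lies in a finite set. Otherwise $|\chi-1|\ge q^{-1}|\lambda_1^p-1|$. So the Brjuno condition for $\lambda_1$ implies \cB.
\end{proof}

\end{document}
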